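\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\begin{document}

\title{Colour chiral solitons in a chromomagnetic vacuum:\\ existence and mass law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the SU(2) colour chiral action of V.~Novozhilov and Yu.~Novozhilov in a constant chromomagnetic field $B$, with no symmetry ansatz and no averaging over field directions. The static energy is bounded below exactly when $N_Fg^2\ge 48\pi^2/7$, and it is elliptic exactly when $N_Fg^2\ge 8\pi^2$. In the whole elliptic range we prove that an absolute minimum of the energy, stable against fission, exists for topological charge $Q=\pm1$ and for every sufficiently large $|Q|$. At large charge the mass is $M_Q\sim\sqrt2\,\pi^2N_Ff_0^2(gB)^{-1/2}\sqrt{|Q|}\ln|Q|$, so there is no lower bound linear in the charge. For the parameters which gave the earlier estimate of 460 MeV we prove $137\ {\rm MeV}<M_1<359\ {\rm MeV}$.
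\end{abstract}

\section{Introduction}

The Skyrme model [1] describes a baryon as a soliton of the flavour chiral field. Bosonization in colour [2] suggests a similar description of a constituent quark. Such a model was proposed in [3], and its stability was disputed in [4]. V.~Novozhilov and Yu.~Novozhilov [5] placed the colour chiral field in a constant chromomagnetic field representing the gluon condensate. They took a hedgehog, averaged its energy over the directions of the background, and estimated the mass from above by 460 MeV. The existence of a soliton was inferred from trial profiles. Their later account [6] keeps this method and this number.

Here we solve the variational problem for arbitrary three-dimensional fields. Let $M_Q$ be the infimum of the static energy at topological charge $Q$, that is, at baryon number $QN_F/N_C$. For every value $f_0>0$ of the kinetic constant and every field strength $b=gB>0$ we prove the following.

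\begin{itemize}
\item[(A)] $M_Q>-\infty$ if and only if $N_Fg^2\ge48\pi^2/7$. The energy density is elliptic (rank-one convex) if and only if $N_Fg^2\ge8\pi^2$.
\item[(B)] If $N_Fg^2\ge8\pi^2$, then $M_Q$ is attained for $Q=\pm1$ and for all sufficiently large $|Q|$. For these charges $M_Q<M_p+M_{Q-p}$ whenever $p\ne0,Q$.
\item[(C)] If $N_Fg^2>48\pi^2/7$, then
$$
\lim_{|Q|\to\infty}\frac{M_Q}{\sqrt{|Q|}\,\ln|Q|}=\frac{\sqrt2\,\pi^2N_Ff_0^2}{\sqrt b}.
$$
\end{itemize}
The pure bosonization action, $1/g^2=0$ at fixed $b$, is included. We also bound $M_1$ from both sides.

For the ordinary Skyrme energy, minimizers of charge $\pm1$ were obtained by Esteban [7] and by Lin and Yang [8]. Higher charges require a strict binding inequality, and attraction of distant Skyrmions has been shown under conditions on their multipoles [9]. In the Faddeev model, sublinear growth of the energy gives minimizers for an infinite but unspecified set of charges [8]. Flavour Skyrmions in a magnetic field have been studied numerically [10,11], recently up to charge six [12]. We know of no proof, in any of these models, of existence in all but finitely many sectors.

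Two ideas used at large charge come from earlier work. Our trial field is a massless version of the finite $\pi^0$ wall of Son and Stephanov [13,14], whose baryon number is the magnetic flux through it. The form $\sqrt Q\ln Q$ parallels the energy--momentum relation of Gross--Pitaevskii vortex rings [15]. What we add is the matching lower bound for all fields of charge $Q$, and the estimate $|M_{Q+1}-M_Q|\le CM_Q/Q$. The latter is what gives every large charge.

In section 2 we reduce the action to a static energy and prove (A). In section 3 we show that a binding inequality implies existence. Section 4 treats unit charge and its mass. Section 5 treats large charge.

\section{Effective action and static energy}

Put $D_\mu U=\partial_\mu U+[G_\mu,U]$ and $L_\mu=UD_\mu U^{-1}$. The Lagrangian of [5] is
$$
{\cal L}=N_F\tr\Big\{\frac{f_0^2}4D_\mu UD^\mu U^{-1}
+\frac1{192\pi^2}\Big(\frac12[L_\mu,L_\nu]^2-(L_\mu L^\mu)^2\Big)
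$$
$$
+\frac1{96\pi^2}\Big([L^\mu,L^\nu](G_{\nu\mu}+UG_{\nu\mu}U^{-1})+G_{\mu\nu}UG^{\mu\nu}U^{-1}\Big)\Big\}
$$
$$
+{\cal L}_{YM}(G)-{\cal L}_{YM}(G+\tfrac12L),\qquad
{\cal L}_{YM}(G)=\frac1{2g^2}\tr G_{\mu\nu}G^{\mu\nu}. \eqno(1)
$$
This is Eq.~(20) of [5], without the higher-derivative term discarded there, together with the defining first line of its Eq.~(22). We subtract the value at $U=1$.

Rotations in space and in colour bring the background to $G_l=bA_l\tau_3/2i$ with $A=\frac12(-x_2,x_1,0)$. Hence $M_Q$ does not depend on the directions of the background. Averaging the energy of a fixed $U$ over these directions can only give an upper bound for $M_Q$.

Write
$$
U=\begin{pmatrix}z&w\\-\bar w&\bar z\end{pmatrix},\qquad
\phi=(z,w)\in S^3,\qquad D\phi=(\nabla z,\ \nabla w-ibAw).
$$
Let $\lambda_1,\lambda_2,\lambda_3$ be the singular values of the real $4\times3$ matrix $D\phi$, and put
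$$
\sigma_1=\sum\lambda_l^2,\qquad \sigma_2=\sum_{l<m}\lambda_l^2\lambda_m^2,\qquad
\tau=\sum\lambda_l^4=\sigma_1^2-2\sigma_2 .
$$
The Pauli algebra gives
$$
\tr D_lUD_lU^{-1}=2\sigma_1,\qquad \tr(L_lL_l)^2=2\sigma_1^2,\qquad \tr[L_l,L_m]^2=-16\sigma_2,
$$
$$
\Pi\equiv\tr(G_{lm}UG_{lm}U^{-1}-G_{lm}G_{lm})=2b^2|w|^2 .
$$
The mixed terms are reduced by the identity
$$
D_lL_m-D_mL_l+[L_l,L_m]=UG_{lm}U^{-1}-G_{lm}. \eqno(2)
$$
Take its trace with the covariantly constant $G_{lm}$, and add the same relation for $U^{-1}$. This gives
$$
\tr[L_l,L_m](G_{lm}+UG_{lm}U^{-1})\simeq2\Pi . \eqno(3)
$$
Here $\simeq$ means equality up to a multiple of $(\curl{\rm Im}\,\bar wDw)_3$, which integrates to zero when $w,Dw\in L^2$. The second line of (1) thus becomes $-N_F\Pi/96\pi^2$.

By (2), the field strength of $G+\frac12L$ is $\frac12(G_{lm}+UG_{lm}U^{-1})-\frac14[L_l,L_m]$. By (3), the terms with $\Pi$ cancel in its square. The third line of (1) becomes $\sigma_2/2g^2$.

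From now on lengths are measured in units of $b^{-1/2}$, so that $Dw=\nabla w-iAw$. The static energy is $N_F\sqrt b\,E/96\pi^2$, where
$$
E=\int e\,d^3x,\qquad e=\epsilon\sigma_1+\tau+k\sigma_2+2|w|^2, \eqno(4)
$$
$$
\epsilon=\frac{48\pi^2f_0^2}b,\qquad k=6-\frac{48\pi^2}{N_Fg^2}\le6 .
$$
The expanded formulas of [5] differ from this. The second line of its Eq.~(22) omits the mixed term, and the Skyrme term in its radial functional (33) is twice the one that follows from (1). We work with the action (1) throughout.

Call $\phi$ a \emph{test field} if it is smooth and, outside a compact set, equals a constant with $w=0$. Its charge $Q$ is its degree. Let $I_Q$ be the infimum of $E$ over test fields of charge $Q$, so that
$$
M_Q=\frac{N_F\sqrt b}{96\pi^2}\,I_Q .
$$
For $k>-1$ we show in section 3 that general fields of finite energy give the same infimum.

The energy is invariant under $z\to e^{i\alpha}z$, under $z\to\bar z$, and under the magnetic translations
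$$
(z,w)(x)\to\big(z(x-y),\ e^{iA(y)\cdot x}w(x-y)\big). \eqno(5)
$$
Conjugation of $z$ gives $I_{-Q}=I_Q$. Moving two test fields apart by (5) gives $I_{p+q}\le I_p+I_q$.

Since $\sigma_2\le\tau$, we have $e\ge0$ for $k\ge-1$. Now let $k<-1$. In a ball where a test field equals $(1,0)$, replace it by the field with ${\rm Re}\,z>0$ and
$$
({\rm Im}\,z,{\rm Re}\,w,{\rm Im}\,w)=\frac{K\xi(x)}n\big(\Delta(nx_1),\Delta(nx_2),\Delta(nx_3)\big).
$$
Here $\xi\ge0$ is a bump function and $\Delta$ is the distance to the nearest integer. The charge is unchanged, and smoothing changes the energy arbitrarily little. As $n\to\infty$ all three singular values tend to $K\xi$. The added energy tends to $3\epsilon K^2\int\xi^2+3(1+k)K^4\int\xi^4$, which goes to $-\infty$ with $K$.

For $k\ge0$ the density is polyconvex, hence rank-one convex. Indeed, $\sigma_1$ and $\tau$ are powers of Schatten norms, and $\sigma_2$ is the sum of squares of the $2\times2$ minors. For $k<0$ consider the rank-one line ${\rm diag}(\lambda,t,0)$. The coefficient of $t^2$ in $e$ is $\epsilon+k\lambda^2$, which is negative for large $\lambda$.

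The values $k=-1$ and $k=0$ correspond to $N_Fg^2=48\pi^2/7$ and $8\pi^2$. This proves (A).

\section{Topological charge. Condition for existence}

In this section $\epsilon>0$ and $k>-1$. Then $e\ge\epsilon\sigma_1$, and $e$ is comparable with $\sigma_1+\sigma_1^2+|w|^2$. Positive constants $c,C$ may depend on $\epsilon$ and $k$, but not on the field or its charge.

Put $\theta=\arg z$ and $\chi=\arg w$. Fix a smooth function $h$ with $h(t)=0$ for $t\le\frac14$ and $h(t)=1$ for $t\ge\frac12$. Define a current and a vorticity by
$$
j=\frac{h(|z|)}{2\pi}\nabla\theta,\qquad \omega=\curl j .
$$
Then $|j|^2+|\omega|\le C\sigma_1$, and $\omega=0$ where $|z|\ge\frac12$. The smooth form $dh\wedge d\theta\wedge d\chi/4\pi^2$ has unit integral over $S^3$, suitably oriented. Therefore
$$
2\pi Q=\int\omega\cdot\nabla\chi\;d^3x . \eqno(6)
$$

\paragraph{Covering.} We have $|\nabla|w||\le|Dw|$. On a unit ball in two or three dimensions, Morrey's inequality gives $\sup|w|\le C(\|Dw\|_4+\|w\|_2)$. So for each $\delta>0$ there is $\eta_\delta>0$ such that
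$$
|w(x)|\ge\delta\quad\Longrightarrow\quad\int_{B_1(x)}e\ge\eta_\delta . \eqno(7)
$$
For test fields, (7) also holds for every flat unit disc centred at $x$. Choosing a maximal 2-separated subset, we cover $\{|w|\ge\delta\}$ by at most $E/\eta_\delta$ balls of radius 2. A field of non-zero degree is onto, so $I_Q\ge\eta_{1/2}>0$ for $Q\ne0$.

\paragraph{Cutting.} Suppose $|w|\le\frac12$ on a shell $r<|x|<2r$ with $r\ge1$. There $z=\sqrt{1-|w|^2}\,e^{i\theta}$ with single-valued $\theta$, and $\sigma_1$ is comparable with $|\nabla\theta|^2+|Dw|^2$. Let $\bar\theta$ be the mean of $\theta$ on the shell, and make the replacement
$$
(\theta,w)\to\big(\xi\theta+(1-\xi)\bar\theta,\ \xi w\big), \eqno(8)
$$
where $\xi$ passes from 1 to 0, or from 0 to 1, with $|\nabla\xi|\le2/r$. By the Poincar\'e inequalities in $L^2$ and $L^4$, the energy of the shell grows at most by a factor $C$ independent of $r$.

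The two choices of $\xi$ give an inner field and an outer field, each continued by a constant. Their charges add up to $Q$ by (6). Their energies add up to at most $E+C\int_{\rm shell}e$.

Any $\phi\in W^{1,4}_{loc}$ of finite energy has $w\to0$ at infinity, by (7). Cut it on a distant shell, mollify the inner field, and project back to $S^3$. This shows that (6) assigns to $\phi$ an integer charge $Q$, and that $E(\phi)\ge I_Q$.

\paragraph{Compactness.} Assume that $k\ge0$, $Q\ne0$ and
$$
I_Q<I_p+I_{Q-p}\qquad\hbox{for all }p\ne0,Q. \eqno(9)
$$
We show that $I_Q$ is attained, by concentration-compactness as in [7,8].

Take minimizing test fields $\phi_n$. The sets $\{|w_n|\ge\frac12\}$ are covered by a bounded number of balls of radius 2. Along a subsequence these balls form clusters of bounded diameter whose mutual distances tend to infinity. By cutting, each cluster carries an integer part of (6). One of them has charge $p_n\ne0$, and we move it to the origin by (5). Then $|w_n|\le\frac12$ for $R_0\le|x|\le R_n$, with $R_0$ fixed and $R_n\to\infty$.

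The translated fields are bounded in $W^{1,4}_{loc}$. Hence $p_n$ is bounded, and we may take $p_n=p$. Among the dyadic shells between $R_0$ and $R_n$ there is one whose energy tends to zero. Cutting there gives $I_p+I_{Q-p}\le I_Q$, so $p=Q$ by (9).

A subsequence converges locally uniformly and weakly in $W^{1,4}_{loc}$ to a field $\phi$, with $|w|\le\frac12$ outside $B_{R_0}$. Under such convergence the $2\times2$ and $3\times3$ minors of the gradient converge weakly in $L^2_{loc}$ and $L^{4/3}_{loc}$ respectively [16]. The same holds for the minors of $D\phi_n$, because $Aw_n$ converges locally uniformly. So $\phi$ has charge $Q$ by (6), and $E(\phi)\le I_Q$ by polyconvexity.

Thus (9) implies the existence of a soliton of charge $Q$ and minimal energy.

\section{Soliton of unit charge. Bounds for the mass}

Here $0\le k\le6$. The estimates of this section hold for $\epsilon\ge0$.

\paragraph{Lower bound.} Take a test field of charge $Q\ne0$ and put $s=|w|$. Where $s>0$, the map $n=(z,s)$ takes values in the unit hemisphere, whose area element is $ds\,d\theta$. Almost every level set $\Gamma$ of $n$ is a finite union of closed curves. It is the preimage of a circle in $S^3$, so $|\oint_\Gamma d\chi|=2\pi|Q|$.

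Let $\ell$ be the length of $\Gamma$, and let $u$ be the absolute value of the tangential component of $\nabla\chi-A$. The isoperimetric inequality gives $|\oint_\Gamma A|\le\ell^2/4\pi$. Hence $\oint u\ge2\pi|Q|-\ell^2/4\pi$. For $0<\mu\le2|Q|$ it follows that
$$
\Big(\oint\sqrt{\mu+u^2}\Big)^2\ge\mu\ell^2+\Big(\oint u\Big)^2
\ge\mu\ell^2+4\pi\mu\oint u-4\pi^2\mu^2\ge4\pi^2(2\mu|Q|-\mu^2). \eqno(10)
$$

At a point of $\Gamma$ take an orthonormal frame with third vector tangent to $\Gamma$. Up to an isometry, $D_l\phi=(\partial_ln,\ s(\partial_l\chi-A_l))$, and $\partial_3n=0$. Put $J=|\partial_1n\times\partial_2n|$ and $P=s^2u^2$. Then
$$
\sigma_1\ge2J+P,\qquad \tau\ge\sum_l|D_l\phi|^4\ge2J^2+P^2,\qquad \sigma_2\ge J^2+2JP .
$$
By the inequality of arithmetic and geometric means, $e\ge JT$ with
$$
T=2\epsilon+2kP+2\sqrt{(2+k)(P^2+\epsilon P+2s^2)} . \eqno(11)
$$
The coarea formula gives $E\ge\int ds\,d\theta\oint_\Gamma T$. So if $T^2\ge\beta(s)^2(\mu+u^2)$ for all $u$, then by (10)
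$$
I_Q\ge4\pi^2\bar\beta\sqrt{2\mu|Q|-\mu^2},\qquad\bar\beta=\int_0^1\beta(s)\,ds . \eqno(12)
$$

We need three estimates for $T$. For $k=6$, square (11) and bound its last term from below by $8s$ in the cross term. This gives
$$
T^2\ge(2\epsilon+8s)^2+(80\epsilon+192s)s^2u^2\qquad(k=6). \eqno(13)
$$
For $k=\epsilon=0$ we have $T^2=8P^2+16s^2$, so
$$
T^2\ge12s^2+8\sqrt2\,s^3u^2\qquad(k=\epsilon=0). \eqno(14)
$$
For $k=0$ and $\epsilon>0$ write $T=2\epsilon(1+Y)$, $X=P/\epsilon$ and $W=X+2s^2/\epsilon$. Since $s^2\ge s^4$,
$$
Y^2\ge2X^2+2X+(W-X)^2\ge W^2-\tfrac13(W-1)_+^2 .
$$
This implies $Y\ge2\sqrt W-1$. For $W\le1$ that follows from $Y\ge W$. For $W=t^2>1$ it follows from
$$
t^4-(2t-1)^2=(t-1)^2(t^2+2t-1)\ge\tfrac13(t^2-1)^2 .
$$
Therefore
$$
T^2\ge16\epsilon s^2(2+u^2)\qquad(k=0). \eqno(15)
$$

\paragraph{Upper bound.} In spherical coordinates take a hedgehog aligned with the background,
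$$
z=\cos F+i\sin F\cos\vartheta,\qquad w=\sin F\sin\vartheta\,e^{i\varphi},\qquad F=\pi(1-r/a)_+ .
$$
Its singular values are $|F'|$, $\sin F/r$ and $|\Upsilon|\sin F/r$, where $\Upsilon=1-\frac12r^2\sin^2\vartheta$. The means over the sphere are
$$
\langle\Upsilon^2\rangle=1-\tfrac23r^2+\tfrac2{15}r^4,\qquad
\langle\Upsilon^4\rangle=1-\tfrac43r^2+\tfrac45r^4-\tfrac8{35}r^6+\tfrac8{315}r^8 .
$$
Let $\alpha_n=\int_0^1t^n\sin^2\pi t\,dt$ and $\alpha'_n=\int_0^1t^n\sin^4\pi t\,dt$. Then
\begin{align*}
\frac E{4\pi}={}&\epsilon\Big[\Big(\frac{\pi^2}3+1\Big)a-\frac23\alpha_2a^3+\frac2{15}\alpha_4a^5\Big]\\
&+\frac{\pi^4/3+2\alpha'_{-2}}a-\frac a2+\Big(\frac45\alpha'_2+\frac43\alpha_2\Big)a^3-\frac8{35}\alpha'_4a^5+\frac8{315}\alpha'_6a^7\\
&+k\Big[\frac{\pi^2+\alpha'_{-2}}a-\Big(\frac23\pi^2\alpha_2+\frac14\Big)a+\frac2{15}(\pi^2\alpha_4+\alpha'_2)a^3\Big].
\end{align*}
Integration by parts gives, to six decimals,
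$$
\alpha_2=0.141336,\quad\alpha_4=0.057039,\quad
\alpha'_{-2}=\pi\big({\rm Si}(2\pi)-\tfrac12{\rm Si}(4\pi)\big)=2.111373,
$$
$$
\alpha'_2=0.101253,\quad\alpha'_4=0.035085,\quad\alpha'_6=0.014398 .
$$
Put $a=3\sqrt t$ and round each coefficient upwards:
\begin{align*}
\frac{I_1}{4\pi}\le{}&\epsilon\sqrt t\,(12.870-2.544t+1.849t^2)+\frac k{\sqrt t}(3.994-3.539t+2.392t^2)\\
&+\frac1{\sqrt t}(12.231-1.5t+7.276t^2-1.948t^3+0.8t^4). \tag{16}
\end{align*}
For $\epsilon\le1$ we take $t=1$, which gives
$$
I_1/4\pi\le16.859+12.175\,\epsilon+2.847\,k . \eqno(17)
$$
For $\epsilon\ge1$ we take $t=1/\epsilon$. The right side of (16) is then $\sqrt\epsilon$ times a convex polynomial in $t\in[0,1]$. Its values at the end points give
$$
I_1/4\pi\le\sqrt\epsilon\,\max(25.101+3.994k,\ 29.034+2.847k). \eqno(18)
$$

\paragraph{Binding inequality.} For $Q=1$, condition (9) reads $I_1<I_q+I_{q+1}$ for all $q\ge1$. For $q=1$ it holds because $I_2>0$. For $q\ge2$ we use (12) with $\mu=2$:
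$$
(I_q+I_{q+1})/4\pi\ge2\pi(1+\sqrt2)\,\bar\beta . \eqno(19)
$$
Estimates (13)--(15), with $(2\epsilon+8s)^2\ge64\epsilon s$ in the last row, give the following table.

\begin{center}
\begin{tabular}{cc|c|c|c|c}
$\epsilon$&$k$&$\beta^2$&$\bar\beta\ge$&(19) $\ge$&(17), (18) $\le$\\ \hline
$0$&$0$&$\min(6s^2,8\sqrt2s^3)$&$1.155$&$17.5$&$16.86$\\
$0$&$6$&$\min(32s^2,192s^3)$&$2.812$&$42.6$&$33.95$\\
$\ge1$&$0$&$16\epsilon s^2$&$2\sqrt\epsilon$&$30.3\sqrt\epsilon$&$29.04\sqrt\epsilon$\\
$\ge1$&$6$&$\epsilon\min(32s,80s^2)$&$3.532\sqrt\epsilon$&$53.5\sqrt\epsilon$&$49.07\sqrt\epsilon$
\end{tabular}
\end{center}

In each row $I_q+I_{q+1}$ exceeds the energy of the trial field. Each $I_q$ is concave in $(\epsilon,k)$, being an infimum of affine functions, and the energy of a fixed trial field is affine. For each $\epsilon\ge1$ the strict inequality therefore extends from $k=0,6$ to $0\le k\le6$. For the trial field with $t=1$ it extends from the four corners to the rectangle $[0,1]\times[0,6]$.

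So (9) holds for all $\epsilon>0$ and $0\le k\le6$. This proves (B) for $Q=\pm1$.

\paragraph{Mass.} The estimate of 460 MeV in [5] refers to $N_F=1$, $1/g^2=0$, $f_0=16$ MeV and the condensate $b^2/2\pi^2=(350\ {\rm MeV})^4$. Then $k=6$, $\epsilon<0.2229$ and $M_1=(I_1/4\pi)\times9.7845$ MeV.

Estimate (17) gives $I_1/4\pi<36.66$. In (12) take $\mu=\frac12$ and $\beta^2=\min(128s^2,192s^3)$, as (13) allows. Then $\bar\beta>5.154$ and $I_1/4\pi>14.02$. Hence
$$
137\ {\rm MeV}<M_1<359\ {\rm MeV}. \eqno(20)
$$
The same bounds hold for every $0<f_0\le16$ MeV.

\section{Solitons of large charge. Mass law and stability}

Here $\epsilon>0$, $k>-1$ and $Q\to+\infty$. We use cylindrical coordinates $(\rho,\varphi,x_3)$.

\paragraph{Vortex ring.} Put $a=\sqrt{2Q}$, $\zeta=\rho+ix_3$, $d=|\zeta-a|$ and $F=\frac\pi2\min(d,1)$. Take
$$
z=e^{i\theta}\sin F,\qquad w=e^{iQ\varphi}\cos F,\qquad\theta=\arg\frac{\zeta-a}{\zeta+a}.
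$$
By (6) the charge is $\pm Q$. The ring encloses $Q$ flux quanta, so $|Q/\rho-\rho/2|\le C$ in the tube $d<1$. The tube therefore has energy $O(a)$.

Outside the tube $w=0$ and $|\nabla\theta|=2a/(d\,|\zeta+a|)\le2/d$. The quartic term contributes $O(a)$. In the kinetic term, $\rho|\nabla\theta|^2$ equals $(a+O(d))/d^2$ for $1<d<a$ and is at most $8a^2/d^3$ for $d>a$. This term contributes $4\pi^2\epsilon\,a\ln a+O(a)$. Thus
$$
I_Q\le2\sqrt2\,\pi^2\epsilon\sqrt Q\ln Q+C\sqrt Q . \eqno(21)
$$

\paragraph{Estimate of the vorticity.} Fix a smooth $\kappa\ge0$ of unit integral, supported in the unit ball, and put $\kappa_R(x)=R^{-3}\kappa(x/R)$. We prove that, uniformly over test fields,
$$
\|\kappa_R*\omega\|_1\le\frac{1+o(1)}{2\pi\epsilon\ln R}\,E,\qquad R\to\infty . \eqno(22)
$$
This is a Jacobian estimate of Jerrard--Soner type [17]. Since space is unbounded, we need its error to be linear in the energy.

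We use the ball construction of Sandier and Jerrard [18] in the following form. Given finitely many closed discs in a plane, of total radius $r_0$, and a number $\Lambda>1$, there are disjoint closed discs $B_i$ of total radius at most $\Lambda r_0$ which cover them and have this property. Let $B_i'$ be $B_i$ with the initial discs removed. If $e^{i\theta}$ is smooth on $B_i'$ and has degree $d_i$ on $\partial B_i$, then $\int_{B_i'}|\nabla\theta|^2\ge2\pi|d_i|\ln\Lambda$.

Fix $0<\delta\le\frac12$ and put $\Lambda=R/\ln^6R$. For a point $x$, let $v$ be a unit vector along $\kappa_R*\omega(x)$. Consider a plane orthogonal to $v$ which meets $B_R(x)$. In this plane let $D_r$ be the disc of radius $r$ about the projection of $x$. Put $\psi(x')=\kappa((x-x')/R)$ and $m=\int_{D_{2R}}e$. We claim that, for large $R$,
$$
\Big|\int\psi\,\omega\cdot v\Big|\le\frac{\int\psi e}{2\pi\epsilon(1-\delta^2)\ln\Lambda}+\frac{C_\delta\,m}{\ln^2R}, \eqno(23)
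$$
with all integrals taken over the plane.

If $m\ge\ln^4R$, integrate by parts. The left side is at most
$$
\|\nabla\psi\|_2\|j\|_{L^2(D_R)}\le C\sqrt m\le Cm/\ln^2R .
$$

If $m<\ln^4R$, use (7) to cover $\{|w|\ge\delta\}\cap D_{3R/2}$ by at most $C_\delta m$ discs of radius 2, and apply the ball construction. The discs $B_i$ have total radius at most $C_\delta R/\ln^2R$. Those which meet $D_R$ lie in $D_{3R/2}$, and $\omega=0$ on the rest of $D_R$. For each of them
$$
\int_{B_i}\omega\cdot v=d_i,\qquad\int_{B_i}e\ge2\pi\epsilon(1-\delta^2)|d_i|\ln\Lambda .
$$
Replace $\psi$ on $B_i$ by its minimum there. This changes $\psi$ by at most $C_\delta/\ln^2R$. Since $|\omega|\le Ce$, we get (23).

Integration of (23) over the parallel planes gives
$$
|\kappa_R*\omega|(x)\le\frac{\kappa_R*e(x)}{2\pi\epsilon(1-\delta^2)\ln\Lambda}+\frac{C_\delta}{R^3\ln^2R}\int_{B_{3R}(x)}e .
$$
Integrate over $x$, let $R\to\infty$, and then let $\delta\to0$. This proves (22).

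\paragraph{Lower bound.} Take any test field of charge $Q$ with $E\le I_Q+1$. By (21), $E\le C\sqrt Q\ln Q$. For $y\in\mathbb R^2$ put
$$
N(y)=\int j_3(y,x_3)\,dx_3 .
$$
Let $\Sigma$ be the projection of $\{|z|\le\frac12\}$ to the $y$-plane. Its area is at most $CE$, by the covering of section 3. Outside $\Sigma$ the number $N(y)$ is an integer, the winding number of $z$ along the vertical line through $y$.

On the support of $\omega$ we have $|\nabla\chi-A|\le C|Dw|$, so $|\omega||\nabla\chi-A|\le C\sigma_1^{3/2}\le Ce$. Also $\int\omega\cdot A=\int j\cdot\curl A=\int N$. Thus (6) gives
$$
\int N\,d^2y=2\pi Q+O(E). \eqno(24)
$$
Next, $\nabla N=\int(-\omega_2,\omega_1)\,dx_3$, so $\|\nabla N\|_1\le CE$. The sharp Sobolev inequality in the plane is $4\pi\|f\|_2^2\le\|\nabla f\|_1^2$. It gives $\int_\Sigma|N|\le|\Sigma|^{1/2}\|N\|_2\le CE^{3/2}=o(Q)$. Hence
$$
Z\equiv\int_{\mathbb R^2\setminus\Sigma}|N|\ge2\pi Q-o(Q). \eqno(25)
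$$

Choose $R=\sqrt Q/\ln^2Q$ and put $N_R=\int\kappa_R*j_3\,dx_3$. Then $\|N-N_R\|_1\le R\|\nabla N\|_1=o(Q)$. By (22),
$$
\|\nabla N_R\|_1\le\frac{(1+o(1))E}{\pi\epsilon\ln Q}.
$$
For an integer $n$ and a real $t$ we have
$$
2|n|-{\bf 1}_{|n|=1}\le t^2+4|t-n| .
$$
This follows from $t^2\ge2|t|-1$ when $|n|=1$, and from $t^2\ge4|t|-4$ when $|n|\ge2$. Put ${\cal Y}=\{y\notin\Sigma:|N(y)|=1\}$. Integrate the inequality outside $\Sigma$ with $n=N$ and $t=N_R$, and apply the Sobolev inequality to $N_R$:
$$
2Z-|{\cal Y}|\le\frac{(1+o(1))E^2}{4\pi^3\epsilon^2\ln^2Q}+o(Q). \eqno(26)
$$
Since $|{\cal Y}|\le Z$, the left side is at least $2\pi Q-o(Q)$. Together with (21) this gives
$$
I_Q=(1+o(1))\,2\sqrt2\,\pi^2\epsilon\sqrt Q\ln Q , \eqno(27)
$$
which is (C).

By (21) the right side of (26) is at most $2\pi Q+o(Q)$. So (25) also gives
$$
|{\cal Y}|\ge2\pi Q-o(Q). \eqno(28)
$$

\paragraph{Change of the charge by one unit.} We give $w$ one more unit of winding, or one less, around a vertical line over ${\cal Y}$. We compensate by a radial displacement which changes the enclosed flux by one quantum. This is a classical analogue of Laughlin's flux insertion [19].

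First we choose the line. Let $S_{lm}=D_l\phi\cdot\partial e/\partial(D_m\phi)$, so that $|S_{lm}|\le Ce$. With cylindrical coordinates about the vertical line through $y$, put
$$
V(y)=\int\frac{e\,d^3x}{1+\rho^4},\qquad
H(y)=\int_{\rho>4}\frac{S_{\rho\rho}-S_{\varphi\varphi}}{\rho^2}\,d^3x .
$$
Then $\|V\|_1\le CE$. The numerator in $H$ equals $(S_{11}-S_{22})\cos2\varphi+(S_{12}+S_{21})\sin2\varphi$. By the Calder\'on--Zygmund theorem, convolution with $\rho^{-2}e^{2i\varphi}{\bf 1}_{\rho>4}$ maps $L^1(\mathbb R^2)$ boundedly into weak $L^1$ [20]. Hence the set $\{V+|H|>t\}$ has area at most $CE/t$. Take $t$ to be a large constant times $E/Q$. By (28) there is a point $y\in{\cal Y}$ with
$$
V(y)+|H(y)|\le CE/Q . \eqno(29)
$$
Move this point to the origin by (5).

By (29), the cylinder $\rho<5$ has energy at most $CE/Q$, which tends to zero. For large $Q$, (7) then gives $|w|\le\frac12$ for $\rho\le4$. Apply (8) in this cylinder. Now $\bar\theta(x_3)$ is the mean of $\theta$ over the horizontal disc $\rho<4$, and $\xi(\rho)$ equals 0 for $\rho\le3$ and 1 for $\rho\ge\frac72$. By the Poincar\'e inequality on the disc and Jensen's inequality for $\partial_3\bar\theta$, the cylinder still has energy at most $CE/Q$. The vorticity is unchanged, and the field equals $(e^{i\bar\theta(x_3)},0)$ for $\rho\le3$.

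From this modified field define two test fields by
$$
\phi_\pm\big(\sqrt{\rho^2\pm2},\varphi,x_3\big)=\big(z,\ e^{\pm i\varphi}w\big)(\rho,\varphi,x_3),\qquad\rho\ge2, \eqno(30)
$$
with $\phi_\pm=(e^{i\bar\theta},0)$ in the remaining cylinder. Since $\omega=0$ for $\rho\le4$,
$$
\int\omega\cdot\nabla\varphi=\int j\cdot\curl(\xi\nabla\varphi)=\int N\,\frac{\xi'}\rho\,d^2y=2\pi N(0).
$$
By (6) the charges of $\phi_\pm$ are $Q\pm N(0)$. As $|N(0)|=1$, these are $Q+1$ and $Q-1$ in some order.

The map $\rho\to\tilde\rho=\sqrt{\rho^2\pm2}$ preserves volume, and
$$
\big(\partial_\varphi-\tfrac i2\tilde\rho^2\big)(e^{\pm i\varphi}w)=e^{\pm i\varphi}\big(\partial_\varphi-\tfrac i2\rho^2\big)w .
$$
So, up to a rotation of the target, (30) multiplies the radial covariant derivative by
$$
\tilde\rho/\rho=1\pm\rho^{-2}+O(\rho^{-4})
$$
and divides the azimuthal one by the same factor. It leaves the vertical derivative and $|w|$ unchanged.

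By Taylor's formula the energy of the region $\rho>4$ changes by $\pm H(0)+O(V(0))$. In $2\le\rho\le4$ the distortion is bounded, so the new energy there is at most $CE/Q$. The remaining cylinder has radius less than 3 and obeys the same bound. Thus $E(\phi_\pm)\le(1+C/Q)E$.

Letting $E\to I_Q$ we get $I_{Q\pm1}\le(1+C/Q)I_Q$ for all large $Q$. Applied at $Q$ and at $Q+1$, together with (21), this gives
$$
|I_{Q+1}-I_Q|\le\frac{C\ln Q}{\sqrt Q}. \eqno(31)
$$

\paragraph{Binding inequality.} Write $Q=p+q$ with $1\le|q|\le|p|$, so that $p\ge Q/2$. By (27) and the positivity of each $I_q$,
$$
I_q\ge c\sqrt{|q|}\,(2+\ln|q|)\qquad\hbox{for all }q\ne0 .
$$
Suppose first that $|q|\le\gamma Q$, where $0<\gamma<\frac12$. Sum (31) between $p$ and $Q$. Since $\sqrt t/(2+\ln t)$ increases for $t\ge1$,
$$
\frac{I_Q-I_p}{I_q}\le C\,\frac{\sqrt{|q|}}{2+\ln|q|}\,\frac{\ln Q}{\sqrt Q}\le C\sqrt\gamma\,\frac{\ln Q}{2+\ln(\gamma Q)},
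$$
with $C$ independent of $\gamma$. Fix $\gamma$ with $C\sqrt\gamma<1$. Then $I_Q<I_p+I_q$ for large $Q$.

If $|q|>\gamma Q$, both charges are large and $(\sqrt p+\sqrt{|q|})^2\ge(1+2\gamma)Q$. By (27), uniformly in $q$,
$$
I_p+I_q\ge(1-o(1))\sqrt{1+2\gamma}\;I_Q>I_Q .
$$

So there is $Q_0$ such that (9) holds for all $|Q|\ge Q_0$. For $k\ge0$ section 3 gives a minimizer in each of these sectors. This completes the proof of (B).

\section{Conclusions and discussion}

The action of [5] has a soliton of unit charge for every $f_0$ and every chromomagnetic condensate, whenever its static energy is elliptic. This soliton is an absolute minimum among all three-dimensional fields of its charge. At the parameters of [5] its mass obeys (20), whose upper end is about 100 MeV below the earlier estimate. Stable solitons also exist for all but finitely many charges.

The mass per unit charge tends to zero, so the linear topological bound of the Skyrme model has no analogue here. The reason is seen in (24): the charge is an area, while the energy is governed by the length of its boundary. The leading coefficient does not involve the $d=4$ terms. Sections 3 and 5 remain valid for $k>6$ and for any positive coefficient of $|w|^2$, so the results at large charge do not depend on the normalization of these terms.

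The translations (5) separate two localized configurations at no cost in energy. A homogeneous background therefore gives no confining potential between solitons. The quadratic potential of [5,6] depends on averaging over vacuum domains, and our results say nothing about a vacuum made of such domains.

Several questions remain open. We have not computed $Q_0$, and existence is not proved for $2\le|Q|<Q_0$ or in the non-elliptic range $48\pi^2/7\le N_Fg^2<8\pi^2$. Rings give the exact leading mass, but we have not shown that the minimizers are axially symmetric. The proofs use the non-Skyrme quartic term through (7), so they do not settle the ordinary Skyrme model. Finally, all statements concern the classical truncated action (1) in a fixed background.

\end{document}
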